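\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{coro}[thr]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\base}{\mathcal{B}}
\newcommand{\seq}{\N^{<\omega}}
\newcommand{\bin}{2^{<\omega}}
\newcommand{\up}{{\upharpoonright}}
\newcommand{\su}{\subseteq}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\cc}{{}^{\frown}}
\newcommand{\FIN}{\mathsf{FIN}}
\newcommand{\fsd}{F_{\sigma\delta}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}

\title{A trichotomy for analytic Fr\'echet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\base$ be the class of ideals obtained from the ideal of finite sets by iterating countable direct sums and orthogonals. Guevara and Uzc\'ategui asked whether every Fr\'echet Borel ideal with Borel orthogonal belongs to $\base$. We prove that it does. With no hypothesis on the orthogonal, we show in ZFC that an analytic Fr\'echet ideal either belongs to $\base$, or is isomorphic to the ideal generated by the finitely branching trees on $\N$, or contains a copy of the ideal generated by the chains of $\bin$. Its orthogonal is therefore either $\fsd$ or complete co-analytic. We also find a five element basis for the definable Fr\'echet ideals outside $\base$. For co-analytic ideals, this basis theorem is equivalent to the perfect set property for co-analytic sets.
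\end{abstract}

\noindent 2020 Mathematics Subject Classification: 03E15, 03E05.

\section{Introduction}

For an ideal $I$ on $\N$, let
\[
I^\perp=\{B\su\N:\ A\cap B\text{ is finite for every }A\in I\}
\]
be its orthogonal. The ideal is \emph{Fr\'echet} when $I=I^{\perp\perp}$. If $I$ is analytic, as a subset of $2^\N$, then $I^\perp$ is co-analytic. This paper determines the analytic Fr\'echet ideals for which $I^\perp$ is Borel, and the obstructions that occur in all other cases.

Several special cases are known. Krawczyk \cite{Kr} and Todor\v{c}evi\'c \cite{To99,To10} proved that the orthogonal of an analytic selective ideal is complete co-analytic unless the ideal is countably generated; see also Dodos and Kanellopoulos \cite{DK}. Analytic $P$-ideals were treated in \cite{To96}. The closest work is that of Guevara and Uzc\'ategui \cite{GU}. They considered the least class $\base$ which contains the ideal $\FIN$ of finite sets and is closed under orthogonals and under finite or countable direct sums. They showed that $\base$ consists of $\aleph_1$ isomorphism types of Fr\'echet $\fsd$ ideals. They also showed that $\base$ contains the Borel restrictions of three kinds of ideals: the ideal $I_{wf}$ generated by the well founded trees, the ideal $WO$ of well ordered subsets of $\Q$, and the orthogonals of analytic selective ideals.

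The main question of \cite{GU} is whether $\base$ contains all Fr\'echet Borel ideals with Borel orthogonal. Even a bound on the complexity of these ideals, or on their number, was left open. Our first theorem settles these questions.

\medskip\noindent{\bf Theorem I.} {\em Let $I$ be a Fr\'echet ideal. Then $I$ and $I^\perp$ are both analytic if, and only if, $I\in\base$. In particular, there are exactly $\aleph_1$ such ideals up to isomorphism, and all of them are $\fsd$.}

\medskip

The hypothesis on $I^\perp$ can be removed. Let $I_d=I_{wf}^\perp$ be the ideal generated by the finitely branching trees on $\N$, and let $I_c$ be the ideal on $\bin$ generated by the chains. We write $J\emb I$ if $J$ is isomorphic to a restriction of $I$. The following is our main result.

\medskip\noindent{\bf Theorem II.} {\em Every analytic Fr\'echet ideal $I$ satisfies exactly one of the following.
\begin{itemize}
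\item[(i)] $I\in\base$.
\item[(ii)] $I\cong I_d$.
\item[(iii)] $I_c\emb I$.
\end{itemize}
In case (i) the ideal $I^\perp$ is $\fsd$. In the other two cases it is complete co-analytic.}

\medskip

Thus the theorem of Krawczyk and Todor\v{c}evi\'c extends from selective ideals to all analytic Fr\'echet ideals, and those which omit $I_c$ are classified up to isomorphism. In topological terms, if $x$ is a point of a countable Fr\'echet space with an analytic Hausdorff topology, then the family of sets converging to $x$ is either $\fsd$ or complete co-analytic. Theorem II also shows, in ZFC, that analytic Fr\'echet ideals have just four Tukey types (Corollary \ref{tukey}). This should be compared with the Tukey classification of the orthogonals of analytic families, obtained under analytic determinacy by Avil\'es, Plebanek and Rodr\'iguez \cite{APR}.

The ideals $I_{wf}$ and $WO$ are not analytic, so one would like a theorem that covers them too. Say that a Fr\'echet ideal $I$ has the \emph{basis property} if either $I\in\base$ or one of the five ideals
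\begin{equation}\label{five}
I_d,\qquad I_{wf},\qquad I_c,\qquad I_c^\perp,\qquad WO
\end{equation}
embeds into $I$. None of the five embeds into another one or into a member of $\base$, so the list cannot be shortened.

\medskip\noindent{\bf Theorem III.} {\em
\begin{itemize}
\item[(i)] All co-analytic Fr\'echet ideals have the basis property if, and only if, every uncountable co-analytic set has a perfect subset.
\item[(ii)] If there is a supercompact cardinal, then all Fr\'echet ideals in $L(\mathbb R)$ have the basis property.
\end{itemize}}

The proofs divide according to whether countably many sets suffice to tell $I$ from $I^\perp$, a division that goes back to \cite{To96}. If they do, the ideal is described by a subset of the Cantor space, in the spirit of \cite{APR,KS}, and a Hurewicz type argument applies (\S\ref{ssep}). The opposite situation is witnessed by a binary tree of the kind that Avil\'es and Todor\v{c}evi\'c \cite{AT13,AT15} found inside analytic gaps. We analyze it by Ramsey theory for chains and antichains, following the method of \cite{ADK,AT13,DK} (\S\ref{sgap}).

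The main difficulty is to prove in ZFC that one of the two situations occurs when only $I$ is analytic. For a general pair formed by an analytic and a co-analytic family, the dichotomy is proved in \cite{APR} under determinacy. In \S\ref{san} we use the Fr\'echet property instead. The argument combines a derivative of Todor\v{c}evi\'c, an adaptation of the proof of Christensen's theorem \cite{Ch} on cofinal families of compact sets, and Shoenfield absoluteness. Theorem III is proved in \S\ref{sco}. We leave open whether $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}$ alone implies the basis property for all Fr\'echet ideals.

\section{Preliminaries and notation}

We use the notation of \cite{GU}, and refer to \cite{Ke} for descriptive set theory and to \cite{Je} for forcing. We write $s\preceq t$ when the sequence $t$ extends $s$, and $A\su^*B$ when $A\setminus B$ is finite. For $s\in\seq$ let $[s]=\{x\in\N^\omega:s\preceq x\}$. For $z\in2^\omega$ let $\hat z=\{z\up n:n\in\N\}$.

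Ideals live on countable sets and contain all finite subsets of their domain. The full power set is allowed. If $I_n$ is an ideal on $M_n$ and the $M_n$ are pairwise disjoint, then $\bigoplus_nI_n$ consists of the sets $A\su\bigcup_nM_n$ with $A\cap M_n\in I_n$ for all $n$. The sum of infinitely many copies of $I$ is denoted by $I^\omega$. We regard $\base$ as closed under isomorphism.

An \emph{embedding} of $J$ into $I$ is an injection $e$ such that $A\in J\Leftrightarrow e[A]\in I$. It induces a continuous reduction of $J$ to $I$, and it also embeds $J^\perp$ into $I^\perp$. A family $\mathcal D\su I$ is \emph{dense} in $I$ if each infinite member of $I$ has an infinite subset in $\mathcal D$.

An ideal $I$ is Fr\'echet exactly when every set outside $I$ has an infinite subset in $I^\perp$. All orthogonals, and all restrictions of Fr\'echet ideals, are Fr\'echet. We will recognize embeddings by the following criterion.

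\begin{lem}\label{crit}
Let $I$ and $J$ be Fr\'echet ideals and $e$ an injection of the domain of $J$ into that of $I$. Suppose that every infinite set has an infinite subset $D$ such that either $D\in J$ and $e[D]\in I$, or $D\in J^\perp$ and $e[D]\in I^\perp$. Then $e$ embeds $J$ into $I$.
\end{lem}

\begin{proof}
If $A\notin J$, take an infinite $B\su A$ in $J^\perp$. If $e[A]\notin I$, take an infinite $B\su A$ with $e[B]\in I^\perp$. In both cases a set $D\su B$ as in the hypothesis must satisfy the second alternative, so that $A\notin J$ and $e[A]\notin I$.
\end{proof}

Let $P_0=\mathcal P(\N)$, $Q_\alpha=P_\alpha^\perp$ and $P_{\alpha+1}=Q_\alpha^\omega$. For a countable limit ordinal $\alpha$ let $P_\alpha=\bigoplus_nQ_{\alpha_n}$, where $(\alpha_n)_n$ increases to $\alpha$. We need these results from \cite{GU}.

\begin{thr}[Guevara--Uzc\'ategui]\label{gu}\
\begin{itemize}
\item[(i)] The members of $\base$ are the ideals $P_\alpha$, $Q_\alpha$ and $P_\alpha\oplus Q_\alpha$ for $\alpha<\omega_1$. They are Fr\'echet and $\fsd$, and they form $\aleph_1$ isomorphism types. Each of them is countably generated or contains a copy of $P_1=\FIN^\omega$.
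\item[(ii)] $\base$ is closed under restrictions to infinite sets.
\item[(iii)] For every infinite $A\su\Q$, either $WO\up A\in\base$ or $WO\emb WO\up A$.
\end{itemize}
\end{thr}

We now describe the ideals in \eqref{five}. A set $A\su\seq$ is in $I_d$ iff $\{s(j):s\in A,\ |s|>j\}$ is bounded for each $j$. By K\"onig's lemma, every infinite subset of $\seq$ contains a sequence $(t_k)_k$ of distinct nodes of one of two kinds:
\begin{itemize}
\item[(a)] for some $x\in\N^\omega$ we have $x\up k\preceq t_k$ for all $k$;
\item[(b)] for some $s$ and some $n_0<n_1<\cdots$ we have $s\cc n_k\preceq t_k$ for all $k$.
\end{itemize}
Sequences of kind (a) are in $I_d$ and those of kind (b) are in $I_{wf}$. A set lies outside $I_{wf}$ iff it contains a sequence of kind (a), and outside $I_d$ iff it contains one of kind (b). So each of these two ideals is the orthogonal of the other.

A subtree of $\bin$ with infinitely many splitting nodes has an infinite antichain. Hence $I_c$ consists of the sets with no infinite antichain, while $I_c^\perp$ consists of the sets with no infinite chain. Finally, $q\mapsto-q$ is an isomorphism between $WO$ and $WO^\perp$.

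All five ideals are thus Fr\'echet. The ideal $I_c$ is $F_\sigma$ and $I_d$ is $\fsd$. The other three are complete co-analytic, as the set of well founded trees reduces to each of them. For $I_c^\perp$ use an order embedding of $(\seq,\preceq)$ into $(\bin,\preceq)$, and for $WO$ use the Kleene--Brouwer order. In particular, none of the five embeds into an analytic ideal with analytic orthogonal.

\begin{lem}\label{id}\
\begin{itemize}
\item[(i)] $I\emb I_d$ iff $I$ is a countable intersection of countably generated ideals.
\item[(ii)] If $I\emb I_d$ and $I_d\emb I$, then $I\cong I_d$.
\item[(iii)] No ideal in \eqref{five} embeds into another one.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the description above, $I_d$ and its restrictions are such intersections. Conversely, let $I=\bigcap_jJ_j$, where $J_j$ is generated by sets $G_{j,0}\su G_{j,1}\su\cdots$ with union $\N$. Let $h_j(n)$ be the least $m$ with $n\in G_{j,m}$. Then $A\in I$ iff every $h_j$ is bounded on $A$. So $n\mapsto\langle h_0(n),\dots,h_{n-1}(n)\rangle$ embeds $I$ into $I_d$.

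(ii) The sets $E_n=\{0^n\}\cup\{0^n\cc k\cc t:k\ge1,\ t\in\seq\}$ partition $\seq$, and $I_d\up E_n\cong I_d$. If $n>j$, then $s(j)=0$ for all $s\in E_n$. Hence $I_d=\bigoplus_nI_d\up E_n\cong I_d^\omega$, and so $I_d\cong I_d\oplus I_d$. We now use Pe{\l}czy\'nski's decomposition method. Write $I_d\cong I\oplus J$ and $I\cong I_d\oplus L$, where the domains of $J$ and $L$ may be finite or empty. Then
\[
I_d\cong I^\omega\oplus J^\omega\cong I\oplus I^\omega\oplus J^\omega\cong I\oplus I_d\cong L\oplus I_d\oplus I_d\cong L\oplus I_d\cong I.
\]

(iii) By (i), $\FIN^\omega\emb I_d$. Since $\FIN^\omega$ is not $F_\sigma$ \cite[\S23.A]{Ke}, we get $I_d\not\emb I_c$. Suppose that $I_c=\bigcap_jJ_j$, with $J_j$ and $G_{j,m}$ as in (i). For each $j$, the closed sets $\{z:\hat z\su G_{j,m}\}$ cover $2^\omega$. By the Baire category theorem we can choose nodes $t_j$ such that $t_j\cc0\preceq t_{j+1}$ and the set of all extensions of $t_j$ is in $J_j$. The infinite antichain $\{t_j\cc1:j\in\N\}$ then lies in every $J_j$, a contradiction. So $I_c\not\emb I_d$.

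The other three ideals are not Borel, so they embed into neither $I_c$ nor $I_d$. Taking orthogonals settles embeddings into $I_c^\perp$ and $I_{wf}$. Embeddings into $WO$ are now excluded by Theorem \ref{gu}(iii).
\end{proof}

A subset $A$ of a Polish space is \emph{universally Baire} \cite{FMW} if $g^{-1}(A)$ has the Baire property for every continuous map $g$ whose domain has a base of regular open sets. Analytic and co-analytic sets are universally Baire, because the Souslin operation preserves the Baire property. Only these two cases are needed outside Theorem III(ii).

\section{Separated ideals}\label{ssep}

Given $\pi:\N\to2^\omega$, we say that an infinite set $a\su\N$ \emph{converges} to $x$ if the sequence $(\pi(n))_{n\in a}$ does. A Fr\'echet ideal $I$ is \emph{separated} if there is a map $\pi$ for which no point is the limit both of an infinite member of $I$ and of an infinite member of $I^\perp$.

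Every $I\emb I_d$ is separated. Indeed, let the coordinates of $\pi$ be the characteristic functions of the sets $G_{j,m}$ from Lemma \ref{id}(i). If $a\in I$ and $b\notin I$, then some $G_{j,m}$ contains $a$ and omits infinitely many points of $b$. So $a$ and $b$ cannot have the same limit.

\begin{thr}\label{sep}
Let $I$ be a separated, universally Baire Fr\'echet ideal. Then $I\in\base$, or $I_d\emb I$, or $I_{wf}\emb I$.
\end{thr}

Fix such $I$ and $\pi$. For $A\su\N$ let $A'$ be the set of limits of the infinite convergent subsets of $A$. Put $X=\bigcup_{A\in I}A'$ and $Y=\bigcup_{A\in I^\perp}A'$. Every infinite set has an infinite subset in $I\cup I^\perp$, so $X$ and $Y$ partition the compact set $K=\N'$. Since $I$ and $I^\perp$ are Fr\'echet and $2^\omega$ is compact,
\begin{equation}\label{rep}
A\in I\Leftrightarrow A'\su X\qquad\text{and}\qquad A\in I^\perp\Leftrightarrow A'\su Y.
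\end{equation}

\begin{lem}\label{resolv}
If every nonempty closed $F\su K$ has a nonempty relatively open subset contained in $X$ or in $Y$, then $I\in\base$.
\end{lem}

\begin{proof}
Call $M\su\N$ \emph{small} if $M$ is finite or $I\up M\in\base$. This notion does not change if $I$ is replaced by $I^\perp$. Subsets of small sets are small by Theorem \ref{gu}(ii).

Suppose that $I\up M$ is the direct sum of its restrictions to countably many small sets. Then $M$ is small. To see this, merge the finite pieces into one set, which belongs to $I$. If this set is infinite, it contributes the summand $P_0$. If it is finite, it can be ignored, since adding finitely many points to an infinite domain does not change the isomorphism type of an ideal. (Shift along an infinite member of the ideal; if there is none, the ideal is $\FIN$.) In particular, finite unions of small sets are small.

Let $O$ be the union of the clopen sets $V\su2^\omega$ such that $\pi^{-1}(V)$ is small. By compactness, every clopen subset of $O$ has small preimage. So it suffices to show that $F=2^\omega\setminus O$ is empty. A point outside $K$ has a neighborhood with finite preimage, hence $F\su K$.

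Suppose $F\ne\emptyset$. After exchanging $I$ and $I^\perp$ if necessary, there is a clopen $V$ with $\emptyset\ne V\cap F\su X$. Partition $V\setminus F$ into countably many clopen sets $V_k$. The sets $M_k=\pi^{-1}(V_k)$ are small. The set $M_*=\pi^{-1}(V\cap F)$ is in $I$ by \eqref{rep}, so it is small too. For every $A\su\pi^{-1}(V)$ we have
\[
A'\su(V\cap F)\cup\bigcup_k(A\cap M_k)'.
\]
By \eqref{rep}, it follows that $I\up\pi^{-1}(V)=I\up M_*\oplus\bigoplus_kI\up M_k$. Thus $V\su O$, a contradiction.
\end{proof}

\begin{lem}\label{hur}
Let $F\su K$ be nonempty and closed. If $X\cap F$ is comeager in $F$ and $Y\cap F$ is dense in $F$, then $I_d\emb I$.
\end{lem}

\begin{proof}
Fix open sets $G_n\su2^\omega$ such that $G_n\cap F$ is dense in $F$ and $F\cap\bigcap_nG_n\su X$. We define clopen sets $V_s$ meeting $F$, for $s\in\seq$, starting with $V_\emptyset=2^\omega$. Given $V_s$, pick $y_s\in V_s\cap F\cap Y$. For each $n$ choose a clopen set $V_{s\cc n}\su V_s\cap G_{|s|}$ which meets $F$, has diameter at most $2^{-|s|}$, and lies within distance $2^{-n}$ of $y_s$. Each $V_s$ meets $K$, so $\pi^{-1}(V_s)$ is infinite. Hence there is an injection $e:\seq\to\N$ with $\pi(e(s))\in V_s$ for all $s$.

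The image under $e$ of a sequence of kind (a) converges to the unique point of $\bigcap_kV_{x\up k}$, which lies in $F\cap\bigcap_nG_n\su X$. The image of a sequence of kind (b) converges to $y_s\in Y$. By \eqref{rep} and Lemma \ref{crit}, $e$ embeds $I_d$ into $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Suppose $I\notin\base$. By Lemma \ref{resolv} there is a nonempty closed $F\su K$ in which both $X\cap F$ and $Y\cap F$ are dense. For $x\in F$, let $n_k(x)$ be the least $n$ greater than $n_0(x),\dots,n_{k-1}(x)$ such that $\pi(n)\up k=x\up k$. The set $a_x=\{n_k(x):k\in\N\}$ depends continuously on $x$ and converges to $x$. Thus $X\cap F=\{x\in F:a_x\in I\}$ has the Baire property in $F$. Passing to a nonempty relatively clopen subset of $F$, we may assume that $X\cap F$ or $Y\cap F$ is comeager in $F$. Lemma \ref{hur} gives $I_d\emb I$ in the first case. In the second it gives $I_d\emb I^\perp$, and so $I_{wf}\emb I$.
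\end{proof}

\section{Dyadic gaps}\label{sgap}

For $u:\bin\to\N$, $z\in2^\omega$ and $i\in\{0,1\}$, put
\[
u_i(z)=\{u(z\up n):z(n)=i\}.
\]
A \emph{dyadic gap} for $I$ is an injection $u$ such that $u_0(z)\in I$ and $u_1(z)\in I^\perp$ for all $z$. This configuration comes from \cite{AT13,AT15}.

\begin{thr}\label{gap}
If a universally Baire Fr\'echet ideal $I$ has a dyadic gap, then one of $I_c$, $I_c^\perp$ and $WO$ embeds into $I$.
\end{thr}

A map $e:\bin\to\bin$ is a \emph{strong embedding} if $e(s)\cc i\preceq e(s\cc i)$ for all $s$ and $i$, and $|e(s)|$ depends only on $|s|$. The ranges of these maps are the infinite strong subtrees of $\bin$. Their Ellentuck topology has a base of clopen sets and refines the topology of pointwise convergence.

\begin{thr}[Milliken \cite{Mi}; see {\cite[Chapter 6]{To10}}]\label{mil}
Let the strong embeddings be partitioned into finitely many sets with the Baire property in the Ellentuck topology. Then there is a strong embedding $e$ such that all the maps $e\circ e'$, with $e'$ a strong embedding, lie in the same piece.
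\end{thr}

For $i\in\{0,1\}$, an \emph{$i$-comb} is a set $\{t_n:n\in\N\}\su\bin$ for which there are nodes $w_n$ with
\[
w_n\cc i\preceq t_n,\qquad w_n\cc(1-i)\preceq w_{n+1},\qquad|t_n|<|w_{n+1}|,\qquad w_{n+1}(|t_n|)=0.
\]
Infinite subsets of $i$-combs are $i$-combs. In the lexicographic order, $0$-combs have type $\omega$ and $1$-combs have type $\omega^*$.

\begin{lem}\label{homog}
Let $I$ be a universally Baire ideal and $u:\bin\to\N$ an injection. There is a strong embedding $e$ such that, for each $i$, the map $u\circ e$ sends either all $i$-combs to members of $I$ or all $i$-combs to members of $I^\perp$.
\end{lem}

\begin{proof}
For a given $i$, let $r_n$ consist of $n$ copies of the block $\langle1-i,0\rangle$, and let $L_i=\{r_n\cc i:n\in\N\}$. Every $i$-comb has the form $e'[L_i]$ for a strong embedding $e'$. Indeed, put
\[
e'(r_n)=w_n,\qquad e'(r_n\cc i)=t_n,\qquad e'(r_n\cc(1-i))=w_{n+1}\up|t_n|,
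\]
and obtain each remaining value $e'(s\cc j)$ by extending $e'(s)\cc j$ with zeros to the required length.

The maps $e\mapsto u[e[L_i]]$ are continuous, because $|e(s)|\ge|s|$. So Theorem \ref{mil} applies to the partition according to the set $\{i:u[e[L_i]]\in I\}$. Let $e$ be the resulting embedding. For each $i$, the map $u\circ e$ sends either all $i$-combs or no $i$-combs to members of $I$. In the second case the image of an $i$-comb has no infinite subset in $I$, so it is in $I^\perp$.
\end{proof}

Define $\sigma:\bin\to\bin$ by $\sigma(\emptyset)=\emptyset$ and $\sigma(s\cc i)=\sigma(s)\cc i\cc0\cdots0$, choosing the numbers of zeros so that the lengths $|\sigma(s)|$ are pairwise distinct. This map preserves the lexicographic order on antichains.

\begin{lem}\label{comb}
If $A\su\bin$ is an infinite antichain, then $\sigma[A]$ contains a $0$-comb or a $1$-comb.
\end{lem}

\begin{proof}
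Take $z\in2^\omega$ such that every $z\up n$ has infinitely many extensions in $A$. No member of $A$ is an initial segment of $z$. Choose $s_n\in A$ so that, if $v_n$ is the longest common initial segment of $s_n$ and $z$, then $|\sigma(v_{n+1})|>|\sigma(s_n)|$. Passing to a subsequence, assume that $s_n(|v_n|)=i$ for all $n$. Then $t_n=\sigma(s_n)$ and $w_n=\sigma(v_n)$ satisfy the first three conditions for an $i$-comb. The node $w_{n+1}$ can take the value $1$ only at the positions $|\sigma(v)|$ with $v\prec v_{n+1}$. Since $s_n$ is not such a $v$, we also have $w_{n+1}(|t_n|)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $u$ be a dyadic gap, let $e$ be as in Lemma \ref{homog}, and put $\bar u=u\circ e\circ\sigma$. Since $e(\sigma(s))\cc i\preceq e(\sigma(s\cc i))$, the map $\bar u$ is again a dyadic gap. For $i\in\{0,1\}$ define $\rho_i(\emptyset)=\emptyset$ and $\rho_i(s\cc j)=\rho_i(s)\cc i\cc j$. Both maps preserve antichains. Moreover, $\bar u\circ\rho_0$ sends chains to members of $I$, and $\bar u\circ\rho_1$ sends chains to members of $I^\perp$.

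Suppose that $u\circ e$ sends combs of both kinds to members of $I^\perp$. Every infinite subset of $\bin$ contains an infinite chain or an infinite antichain. So Lemmas \ref{comb} and \ref{crit} show that $\bar u\circ\rho_0$ embeds $I_c$ into $I$. If combs of both kinds are sent to members of $I$, the same argument shows that $\bar u\circ\rho_1$ embeds $I_c^\perp$ into $I$.

In the remaining case one kind goes to $I$ and the other to $I^\perp$. Let $S$ be the set of nodes $w\cc\langle0,1\rangle$, where $w$ is a concatenation of blocks $\langle0,0\rangle$ and $\langle1,1\rangle$. This is an antichain whose lexicographic order is isomorphic to $\Q$. By Lemma \ref{comb}, every infinite subset of $S$ has a subset $D$ such that either $D$ has type $\omega$ and $\sigma[D]$ is a $0$-comb, or $D$ has type $\omega^*$ and $\sigma[D]$ is a $1$-comb. By Lemma \ref{crit}, $\bar u\up S$ embeds either $WO$ or $WO^\perp\cong WO$ into $I$.
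\end{proof}

All our dyadic gaps will come from the next lemma.

\begin{lem}\label{scheme}
Let $P$ be a nonempty Polish space and let $x\mapsto a_x$ and $x\mapsto b_x$ be continuous maps from $P$ to $2^\N$. Suppose that $\bigcup_{x\in U}a_x\cap\bigcup_{x\in U}b_x$ is infinite for every nonempty open $U\su P$. Then there are an injection $u:\bin\to\N$ and a continuous $g:2^\omega\to P$ such that $u_0(z)\su a_{g(z)}$ and $u_1(z)\su b_{g(z)}$ for all $z$.
\end{lem}

\begin{proof}
Fix a complete metric. We define nonempty open sets $U_s$ level by level, starting with $U_\emptyset=P$. Given $U_s$, choose $u(s)\in\bigcup_{x\in U_s}a_x\cap\bigcup_{x\in U_s}b_x$ different from all earlier values. The sets $\{x\in U_s:u(s)\in a_x\}$ and $\{x\in U_s:u(s)\in b_x\}$ are open and nonempty. Choose $U_{s\cc0}$ and $U_{s\cc1}$ of diameter at most $2^{-|s|}$, with closures inside the first and the second set respectively. Let $g(z)$ be the unique point of $\bigcap_nU_{z\up n}$.
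\end{proof}

\section{Analytic Fr\'echet ideals}\label{san}

\subsection{A dichotomy}

Theorem II rests on the following result.

\begin{thr}\label{dich}
An analytic Fr\'echet ideal either has a dyadic gap or is a countable intersection of countably generated ideals.
\end{thr}

Let $f:\N^\omega\to2^\N$ be a continuous map whose range is an ideal $I$. For $E\su\N^\omega$ and $s\in\seq$ put
\[
C(E)=\bigcup_{x\in E}f(x),\qquad I_s=\{A:A\su f(x)\text{ for some }x\in[s]\}.
\]
The families $I_s$ are closed under subsets, $I_\emptyset=I$, and $I_s=\bigcup_kI_{s\cc k}$.

Part of the proof takes place in a forcing extension. The statement that $I$ is Fr\'echet is on its face $\bP^1_3$, so we isolate a consequence of lower complexity:
\begin{itemize}
\item[$(*)$] Let $K\su\N^\omega$ be nonempty and closed, and let $A\su\N$. If $A\setminus C(K\cap[s])\in I$ whenever $[s]$ meets $K$, then $A\in I$.
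\end{itemize}

\begin{lem}\label{star}
If $I$ is Fr\'echet, then $(*)$ holds.
\end{lem}

\begin{proof}
Let $K$ and $A$ be a counterexample, and take an infinite $b\su A$ in $I^\perp$. Then $b\su^*C(K\cap[s])$ whenever $[s]$ meets $K$. So for each $n$, the set of $x\in K$ such that $f(x)\cap b$ has an element above $n$ is open and dense in $K$. By the Baire category theorem some $f(x)\cap b$ is infinite, a contradiction.
\end{proof}

In the next three lemmas $I$ is not assumed to be Fr\'echet. The first is the derivative argument of \cite{To96}.

\begin{lem}\label{deriv}
For every ideal $L$ on $\N$, one of the following holds.
\begin{itemize}
\item[(i)] There is a countable $\mathcal G\su L$ such that each member of $I$ is contained in a member of $\mathcal G$.
\item[(ii)] There is a nonempty closed $K\su\N^\omega$ such that $C(K\cap[s])\notin L$ whenever $[s]$ meets $K$.
\end{itemize}
\end{lem}

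\begin{proof}
Call $E\su\N^\omega$ negligible if there is a countable $\mathcal G\su L$ such that each $f(x)$ with $x\in E$ is contained in a member of $\mathcal G$. These sets form a $\sigma$-ideal, so the union $O$ of all negligible sets $[s]$ is negligible. If $O=\N^\omega$, then (i) holds. Otherwise let $K=\N^\omega\setminus O$. If $C(K\cap[s])\in L$, then $[s]\su O\cup(K\cap[s])$ is negligible, and so $[s]$ does not meet $K$.
\end{proof}

Consider triples $\tau=(s,F,W)$, where $s\in\seq$, $F\su\N$ is finite and $W\su\N$. We call $\tau$ \emph{admissible} if
\[
F\cup A\in I_s\quad\text{for all }A\in I\up W.
\]
The triple $(\emptyset,\emptyset,\N)$ is admissible. If $(s,F,W)$ is admissible, then $F\in I_s$, and $(s,F\cup\{m\},W)$ is admissible for every $m\in W$. For admissible $\tau=(s,F,W)$ put
\[
\mathcal V_\tau=\{V\su W:(s\cc k,F,V)\text{ is admissible for some }k\},
\]
and let $L_\tau$ be the ideal generated by $\mathcal V_\tau\cup\{\N\setminus W\}$. Since $I_s=\bigcup_kI_{s\cc k}$, we have $I\up W\su\mathcal V_\tau$, and so $I\su L_\tau$.

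The use of an ultrafilter in the next proof is modelled on the treatment of bisequentiality in \cite[Chapter 7]{To10}.

\begin{lem}\label{diag}
Assume $(*)$ and let $\tau=(s,F,W)$ be admissible. If $D_0\supseteq D_1\supseteq\cdots$ are not in $L_\tau$, then there is an infinite $b\in I^\perp$ with $b\su^*D_n$ for all $n$.
\end{lem}

\begin{proof}
Take an ultrafilter $\mathcal U$ which contains every $D_n$ and is disjoint from $L_\tau$. It is nonprincipal and contains $W$. Apply Lemma \ref{deriv} to the dual ideal of $\mathcal U$.

In case (i) there are sets $G_n\notin\mathcal U$ such that each member of $I$ is contained in some $G_n$. The sets $D_n\setminus(G_0\cup\dots\cup G_n)$ decrease and belong to $\mathcal U$. Any infinite $b$ almost contained in all of them is as required.

We show that case (ii) is impossible. Let $K$ be as in that case, and list the sets $C(K\cap[t])$, for $[t]$ meeting $K$, as $C_0,C_1,\dots$. The set $W_n=W\cap C_0\cap\dots\cap C_n$ is in $\mathcal U$, so it is not in $\mathcal V_\tau$. In particular $(s\cc n,F,W_n)$ is not admissible, and there is $A_n\in I\up W_n$ with
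\begin{equation}\label{escape}
F\cup A_n\notin I_{s\cc n}.
\end{equation}
Let $A=\bigcup_nA_n\su W$. For each $n$ we have $A\setminus C_n\su\bigcup_{j<n}A_j\in I$. Thus $A\in I$ by $(*)$. As $\tau$ is admissible, $F\cup A\in I_{s\cc n}$ for some $n$. This contradicts \eqref{escape}.
\end{proof}

We now put the two alternatives of Theorem \ref{dich} in a form suitable for absoluteness.
\begin{itemize}
\item[(A)] There are an injection $u:\bin\to\N$ and a continuous $g:2^\omega\to\N^\omega$ such that, for all $z\in2^\omega$ and $x\in\N^\omega$, we have $u_0(z)\su f(g(z))$ and $u_1(z)\cap f(x)$ is finite.
\item[(B)] There is a countable set $\mathcal T$ of triples, containing $(\emptyset,\emptyset,\N)$, such that every $(s,F,W)\in\mathcal T$ satisfies:
\begin{itemize}
\item[(B1)] $F\in I_s$;
\item[(B2)] for all $m\in W$ and $x\in\N^\omega$, the set $f(x)\cap W$ is covered by finitely many members of $\{V:(s\cc k,F\cup\{m\},V)\in\mathcal T\text{ for some }k\}$.
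\end{itemize}
\end{itemize}

\begin{lem}\label{AB}
Assume $(*)$, and assume that $\bS^1_2$ subsets of Polish spaces have the Baire property. Then {\rm(A)} or {\rm(B)} holds.
\end{lem}

\begin{proof}
Suppose first that case (ii) of Lemma \ref{deriv} holds for $L_\tau$, for some admissible $\tau$, and let $K$ be the closed set it provides. Consider the co-analytic set
\[
R=\{(x,b)\in K\times I^\perp:\ b\text{ is infinite and }b\su^*C(K\cap[x\up n])\text{ for all }n\}.
\]
By Lemma \ref{diag}, its section at every $x\in K$ is nonempty. By Kond\^o's theorem \cite[\S36]{Ke}, $R$ is uniformized by a function $x\mapsto b_x$ with co-analytic graph. Preimages of open sets under this function are $\bS^1_2$. So the function is Baire measurable, and its restriction to some dense $G_\delta$ set $P\su K$ is continuous.

Let $[s]$ meet $P$. Since $f$ is continuous and $P$ is dense in $K$, we have $C(P\cap[s])=C(K\cap[s])$. This set almost contains $b_x$ for every $x\in P\cap[s]$. Thus Lemma \ref{scheme} applies with $a_x=f(x)$, and it gives (A).

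Otherwise, case (i) of Lemma \ref{deriv} holds for $L_\tau$ whenever $\tau=(s,F,W)$ is admissible. So there is a countable $\mathcal V'_\tau\su\mathcal V_\tau$ such that every set $f(x)\cap W$ is covered by finitely many members of $\mathcal V'_\tau$. We build $\mathcal T$ in $\omega$ stages, starting from $(\emptyset,\emptyset,\N)$. Given a triple $(s,F,W)$ already chosen, for each $m\in W$ and each $V\in\mathcal V'_{(s,F\cup\{m\},W)}$ we add an admissible triple of the form $(s\cc k,F\cup\{m\},V)$. The resulting set is countable and witnesses (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Let $I$ be analytic and Fr\'echet. Fix $f$ as above, together with a real that codes it. By Lemma \ref{star}, $(*)$ holds.

The statement that the range of $f$ is an ideal containing all finite sets is $\bP^1_2$. We check that $(*)$ is also $\bP^1_2$. Represent $K$ by its pruned tree $T$. Then $m\in C(K\cap[s])$ iff there is $t\in T$ extending $s$ such that $m\in f(x)$ for all $x\in[t]$. So $A\setminus C(K\cap[s])$ is a Borel function of $(T,A)$. Therefore $(*)$ has the form $\forall T\,\forall A\,(\varphi\to\psi)$ with $\varphi$ and $\psi$ both $\bS^1_1$, as required.

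On the other hand, (A) and (B) are $\bS^1_2$. Each asserts the existence of a real, coding $(u,g)$ or $\mathcal T$, with a $\bP^1_1$ property. Here (B1) is arithmetical in the codes, because $F$ is finite.

Pass to a forcing extension satisfying $\mathrm{MA}_{\aleph_1}$, and interpret $f$ there by its code. By Shoenfield's theorem, the range of $f$ is still an ideal satisfying $(*)$. In the extension all $\bS^1_2$ sets have the Baire property, being unions of $\aleph_1$ Borel sets (see \cite[Chapters 25 and 26]{Je}). So (A) or (B) holds there by Lemma \ref{AB}. By Shoenfield's theorem again, (A) or (B) holds in the ground model, where we work from now on.

If (A) holds, then $u$ is a dyadic gap for $I$. Suppose that (B) holds. For $\tau=(s,F,W)\in\mathcal T$ and $m\in W$, let $J_{\tau,m}$ be the ideal generated by $\N\setminus W$ and the countably many sets $V$ in (B2). Let $J$ be the intersection of all these ideals. By (B2), $I\su J$. We claim that every infinite $A\in J$ has an infinite subset in $I$. Since $I$ is Fr\'echet, this gives $I=J$ and finishes the proof.

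We choose $\tau_n=(s_n,F_n,W_n)\in\mathcal T$ so that $|s_n|=|F_n|=n$, $F_n\su A$, and $A\cap W_n$ is infinite. Let $\tau_0=(\emptyset,\emptyset,\N)$. Given $\tau_n$, pick $m\in(A\cap W_n)\setminus F_n$. Since $A\in J_{\tau_n,m}$, there is a triple $(s_n\cc k,F_n\cup\{m\},V)\in\mathcal T$ with $A\cap V$ infinite. Take it as $\tau_{n+1}$.

Let $x=\bigcup_ns_n$. By (B1) there are $x_n\in[s_n]$ with $F_n\su f(x_n)$. The sets $F_n$ increase and $x_n\to x$, so $\bigcup_nF_n\su f(x)$ by continuity. Thus $\bigcup_nF_n$ is an infinite subset of $A$ that belongs to $I$.
\end{proof}

\subsection{The trichotomy and its consequences}

\begin{proof}[Proof of Theorem II]
Since $I$ is analytic, none of $I_{wf}$, $I_c^\perp$ and $WO$ embeds into $I$. If $I$ has a dyadic gap, then $I_c\emb I$ by Theorem \ref{gap}. Otherwise $I\emb I_d$ by Theorem \ref{dich} and Lemma \ref{id}(i), and so $I$ is separated. By Theorem \ref{sep}, either $I\in\base$ or $I_d\emb I$. In the latter case $I\cong I_d$ by Lemma \ref{id}(ii).

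In case (i), $I^\perp\in\base$ is $\fsd$. In cases (ii) and (iii), $I^\perp$ contains a copy of $I_{wf}$ or of $I_c^\perp$, so it is complete co-analytic. Hence (i) excludes the other two cases. These exclude each other because $I_c\not\emb I_d$.
\end{proof}

\begin{proof}[Proof of Theorem I]
If $I$ and $I^\perp$ are analytic, then $I^\perp$ is not complete co-analytic, so $I\in\base$ by Theorem II. The remaining assertions follow from Theorem \ref{gu}(i).
\end{proof}

Applying Theorem II to restrictions, we obtain for all analytic Fr\'echet ideals the equivalence of (i) and (ii) below, which \cite[Theorem III]{GU} gives for selective ideals and for $I_d$.

\begin{coro}\label{restr}
Let $I$ be an analytic Fr\'echet ideal and let $A$ be infinite. The following are equivalent.
\begin{itemize}
\item[(i)] $I^\perp\up A\in\base$.
\item[(ii)] $I^\perp\up A$ is Borel.
\item[(iii)] Neither $I_{wf}$ nor $I_c^\perp$ embeds into $I^\perp\up A$.
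\end{itemize}
\end{coro}

Both ideals are needed in (iii), by Lemma \ref{id}(iii). In the selective case, \cite[Theorem 4.4(iv)]{GU} (numbered as in the arXiv version) names $I_{wf}$ as the obstruction. The example $I=I_c$ shows that it should be $I_c^\perp$. That item is not used here.

Recall that for directed sets, $D\le_TE$ means that some map from $D$ to $E$ sends unbounded sets to unbounded sets.

\begin{coro}\label{tukey}
Every analytic Fr\'echet ideal, ordered by inclusion, is Tukey equivalent to one of $1$, $\N$, $\N^\omega$ and $[\mathfrak c]^{<\omega}$.
\end{coro}

\begin{proof}
Note that $J\emb I$ implies $J\le_TI$. A countably generated ideal is equivalent to $1$ or to $\N$. Suppose that $I$ is not countably generated and $I_c\not\emb I$. Then $\FIN^\omega\emb I\emb I_d$, by Theorem \ref{gu}(i) and the proof of Theorem II. Both $\FIN^\omega$ and $I_d$ have cofinal subsets isomorphic to $\N^\omega$, so $I$ is equivalent to $\N^\omega$. Finally, if $I_c\emb I$, then the images of the branches are $\mathfrak c$ members of $I$, no infinitely many of which have an upper bound. Hence $[\mathfrak c]^{<\omega}\le_TI$. The reverse inequality holds for every directed set of size at most $\mathfrak c$.
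\end{proof}

\section{A basis for definable Fr\'echet ideals}\label{sco}

A separable metrizable space $Z$ satisfies the \emph{open graph dichotomy} if, for every open graph on $Z$, either $Z$ is a countable union of independent sets or there is a clique homeomorphic to $2^\omega$.

\begin{thr}[Feng \cite{Fe}; see also \cite{CMS}]\label{feng}
Analytic sets satisfy the open graph dichotomy. If every uncountable co-analytic set has a perfect subset, then co-analytic sets satisfy it. Under $\mathrm{AD}$, all sets of reals satisfy it.
\end{thr}

The dichotomy passes to continuous images, by pulling the graph back. So under the hypothesis of the second assertion it holds for all $\bS^1_2$ sets. The graph in the next proof is the one used in \cite{To96}.

\begin{lem}\label{ogd}
Let $I$ be a universally Baire Fr\'echet ideal and let $\mathcal D$ be dense in $I^\perp$. If
\[
Z=\{(a,b)\in I\times\mathcal D:a\cap b=\emptyset\}
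\]
satisfies the open graph dichotomy, then $I$ has the basis property.
\end{lem}

\begin{proof}
Join $(a,b)$ to $(c,d)$ when $(a\cap d)\cup(c\cap b)\ne\emptyset$. This is an open graph on $Z$.

Suppose that $Z=\bigcup_kZ_k$ with each $Z_k$ independent. Let $C_k$ be the union of the first coordinates of the members of $Z_k$. Then $a\su C_k$ and $b\cap C_k=\emptyset$ for all $(a,b)\in Z_k$. Put $\pi(n)(k)=1$ iff $n\in C_k$. Let $a\in I$ and $b\in I^\perp$ be infinite and convergent. Shrinking them, we may assume that $(a,b)\in Z_k$ for some $k$, and then their limits differ at coordinate $k$. So $I$ is separated and Theorem \ref{sep} applies.

Suppose now that $P\su Z$ is a clique homeomorphic to $2^\omega$. Given a nonempty open $U\su P$ and $n\in\N$, choose distinct $(a,b),(c,d)\in U$ which agree below $n$ in both coordinates. Then $(a\cap d)\cup(c\cap b)$ is nonempty and has no element below $n$. So the two coordinate maps satisfy the hypothesis of Lemma \ref{scheme}. Hence $I$ has a dyadic gap and Theorem \ref{gap} applies.
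\end{proof}

If $I$ and $I^\perp$ are both analytic, we may take $\mathcal D=I^\perp$. This gives a second proof of Theorem I, which does not use forcing. When $I$ is co-analytic, $I^\perp$ is on its face only $\bP^1_2$, and we need a simpler family $\mathcal D$.

\begin{lem}\label{dense}
If $I$ is a co-analytic ideal, then $I^\perp$ has a dense $\bS^1_2$ subfamily.
\end{lem}

\begin{proof}
We may assume that $I\ne\mathcal P(\N)$. Let $h$ be a continuous map from $\N^\omega$ onto $2^\N\setminus I$, and write $b^{[\infty]}$ for the family of infinite subsets of $b$. Let $\mathcal D$ consist of the infinite sets $b$ for which there is a continuous $r:b^{[\infty]}\to\N^\omega$ with $h(r(c))=c$ for all $c\in b^{[\infty]}$. Clearly $\mathcal D\su I^\perp$. The statement that a real codes such an $r$ is $\bP^1_1$, so $\mathcal D$ is $\bS^1_2$.

Let $b\in I^\perp$ be infinite. By the Jankov--von Neumann theorem \cite[18.1]{Ke}, $h$ has a $\sigma(\bS^1_1)$-measurable right inverse $r$, which is defined on all of $b^{[\infty]}$. Regard $\N^\omega$ as a subspace of $2^\omega$. Sets in $\sigma(\bS^1_1)$ are completely Ramsey \cite[\S\S19 and 29]{Ke}. So we can choose infinite sets $b=b_0\supseteq b_1\supseteq\cdots$, with strictly increasing minima $n_k=\min b_k$, such that for every $F\su\{n_0,\dots,n_k\}$ the $k$-th digit of $r(F\cup c)$ is the same for all $c\in b_{k+1}^{[\infty]}$. Let $d=\{n_k:k\in\N\}$. For $c\in d^{[\infty]}$, the $k$-th digit of $r(c)$ depends only on $c\cap\{n_0,\dots,n_k\}$. Thus $r$ is continuous on $d^{[\infty]}$, and $d\in\mathcal D$.
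\end{proof}

\begin{proof}[Proof of Theorem III]
(i) Assume the perfect set property for co-analytic sets, and let $I$ be a co-analytic Fr\'echet ideal. With $\mathcal D$ as in Lemma \ref{dense}, the set $Z$ of Lemma \ref{ogd} is $\bS^1_2$. So it satisfies the open graph dichotomy, and $I$ has the basis property.

Conversely, let $X\su2^\omega$ be an uncountable co-analytic set with no perfect subset. Let $I$ be the ideal on $\bin$ generated by the finite sets and the branches $\hat z$ with $z\in X$. Then $A\in I$ iff $A\in I_c$ and $A\cap\hat z$ is finite for all $z\notin X$. So $I$ is co-analytic. It is Fr\'echet, since a set outside $I$ contains an infinite antichain or an infinite subset of some $\hat z$ with $z\notin X$.

Suppose that a restriction $I\up M$ has an analytic dense subfamily $\mathcal A$. Then
\[
\{z\in X:M\cap\hat z\text{ is infinite}\}=\{z\in2^\omega:a\cap\hat z\text{ is infinite for some }a\in\mathcal A\}
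\]
is an analytic subset of $X$, hence countable. For $M=\bin$ this is impossible, so $I$ is not analytic and $I\notin\base$. For general $M$ it shows that $I\up M$ is countably generated, so that $I\up M$ and its orthogonal are Borel.

Each ideal in \eqref{five} has an analytic dense subfamily. For $I_d$ and $I_c$ take the ideal itself; for $I_{wf}$, the sequences of kind (b); for $I_c^\perp$, the antichains; and for $WO$, the sets of order type $\omega$. None of these ideals is Borel with Borel orthogonal. So none of them embeds into $I$, and $I$ fails the basis property.

(ii) If there is a supercompact cardinal, then $\mathrm{AD}$ holds in $L(\mathbb R)$, by the work of Martin, Steel and Woodin, and every set of reals in $L(\mathbb R)$ is universally Baire (see \cite{Wo,FMW}). Let $I\in L(\mathbb R)$ be a Fr\'echet ideal and take $\mathcal D=I^\perp$. The set $Z$ and all open graphs on it belong to $L(\mathbb R)$. By Theorem \ref{feng}, $Z$ satisfies the open graph dichotomy in $L(\mathbb R)$, and each of the two alternatives remains true in $V$. Now apply Lemma \ref{ogd}.
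\end{proof}

\end{document}
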